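\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{cases}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[An elementary approach to singular Neumann problems]{An elementary approach to singular Neumann problems for fully nonlinear parabolic equations in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
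We give short, self-contained proofs of the theorems of Kagaya and Liu on the equation $u_t=f(g(u_x)u_{xx})$ in an interval with infinite boundary slopes. In the proof of well-posedness, interpolation by a parabola takes the place of sup-convolution and the Crandall--Ishii lemma. Convergence to the traveling wave follows from a two-point maximum principle and needs no regularity estimates. This argument applies to every continuous initial value, so the convexity assumption in the convergence theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Fix $b>0$ and $u_0\in C([-b,b])$. The subject of this paper is the problem
\begin{numcases}{}
u_t-f(g(u_x)u_{xx})=0 & in $(-b,b)\times(0,\infty)$, \label{eq}\\
u_x(\pm b,t)=\pm\infty & for $t>0$, \label{bc}\\
u(\cdot,0)=u_0 & in $[-b,b]$, \label{ic}
\end{numcases}
where $f$ is increasing and $g$ is positive. The model case is
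\[
f(s)=|s|^{\gamma-1}s,\qquad g(p)=(1+p^2)^{\frac{1-3\gamma}{2\gamma}},\qquad \gamma>1,
\]
in which the graph of $u$ moves by the $\gamma$-th power of its curvature and meets two vertical walls tangentially.

For positive contact angles, the large time behavior of curvature flow of graphs goes back to Huisken \cite{Hu} and Altschuler and Wu \cite{AW}. The zero angle problem \eqref{eq}--\eqref{ic} was treated by Kagaya and Liu \cite{KL}, who read \eqref{bc} in the viscosity sense of Lasry and Lions \cite{LL}. They proved well-posedness and, for convex $u_0$, convergence to a traveling wave, and they asked whether convexity can be dispensed with. Kagaya \cite{Ka} later adapted their comparison method to infinite Dirichlet data. We know of no proofs of their theorems other than the original ones.

The proof of well-posedness in \cite{KL} combines a sup-convolution in time, the Crandall--Ishii lemma \cite{CIL}, Perron's method for regular data, and a stability theorem. The proof of convergence adds Lipschitz, $C^{1,1}$ and boundary H\"older estimates, relaxed limits, a rigidity theorem for stationary supersolutions, and a strong comparison principle. Our purpose is to show that, of these tools, only Perron's method is needed, and in a short form that we prove in full. No result of viscosity solution theory is quoted in our proofs.

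\subsection{Main results}
The following assumptions are in force throughout the paper.
\begin{itemize}
\item[(F)] $f:\R\to\R$ is an increasing homeomorphism with $f(0)=0$.
\item[(G)] $g:\R\to(0,\infty)$ is continuous.
\end{itemize}
The first is assumption (A1) of \cite{KL}. Assumption (A2) of \cite{KL} is (G) together with
\begin{equation}\label{power}
|p|^\alpha g(p)\to C_\pm\in(0,\infty)\quad\text{as }p\to\pm\infty
\end{equation}
for some $\alpha>2$. We need only the weaker condition
\begin{equation}\label{moment}
\int_\R |p|\,g(p)\,dp<\infty,
\end{equation}
which is of a kind familiar from strongly degenerate diffusion; cf.\ \cite{BD}. Solutions are understood exactly as in \cite{KL}; see Section \ref{sec:def}. Each of the four theorems below contains the theorem of \cite{KL} with the same number.

\begin{thm}[Well-posedness]\label{thm:wp}
Assume \eqref{moment}. For every $u_0\in C([-b,b])$, the problem \eqref{eq}--\eqref{ic} has exactly one viscosity solution $u\in C([-b,b]\times[0,\infty))$.
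\end{thm}

The main point is the comparison principle. We double the variables with the Lipschitz penalty $L|x-y|$. Near a maximum point, we draw a parabola that passes between the subsolution and the supersolution at both ends of a short interval. Its height at the midpoint decides which of the two it tests, and either outcome is a contradiction (Lemma \ref{lem:parabola}). We handle the boundary by a dilation, as is done in \cite{KL} following Soner \cite{So}. Existence is obtained by Ishii's version \cite{Is} of Perron's method, applied directly to continuous data.

Condition \eqref{moment} is also necessary. The next result covers \eqref{power} with $\alpha\le2$.

\begin{thm}[Nonexistence]\label{thm:non}
If \eqref{moment} fails, then \eqref{eq}--\eqref{bc} has no viscosity solution in $C([-b,b]\times[0,\infty))$.
\end{thm}

A traveling wave $W(x)+ct$ corresponds to a solution of
\begin{equation}\label{stat}
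c=f(g(W')W'')\quad\text{in }(-b,b),\qquad W'(\pm b)=\pm\infty.
\end{equation}
Under \eqref{moment}, one is given by the explicit formula of \cite[Section 5]{KL}: we put
\begin{equation}\label{wave}
\begin{aligned}
\kappa&=\frac1{2b}\int_\R g(p)\,dp, &\qquad G(p)&=-\kappa b+\int_{-\infty}^p g(s)\,ds,\\
c&=f(\kappa), & W(x)&=\int_0^xG^{-1}(\kappa y)\,dy.
\end{aligned}
\end{equation}

\begin{thm}[Stationary problem]\label{thm:stat}
Assume \eqref{moment}. Then $c>0$, the function $W\in C([-b,b])\cap C^2((-b,b))$ is strictly convex, and $(W,c)$ solves \eqref{stat}. Every viscosity solution $(\tilde W,\tilde c)\in C([-b,b])\times\R$ of \eqref{stat} has the form $(W+a,c)$ with $a\in\R$. If \eqref{power} holds with $\alpha>2$, then $W\in C^{\frac{\alpha-2}{\alpha-1}}([-b,b])$.
\end{thm}

\begin{thm}[Large time asymptotics]\label{thm:conv}
Assume \eqref{moment}. Let $u_0\in C([-b,b])$, and let $u$ be the solution of \eqref{eq}--\eqref{ic}. Then there is $m\in\R$ such that
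\begin{equation}\label{conv}
\max_{x\in[-b,b]}|u(x,t)-W(x)-ct-m|\to0\quad\text{as }t\to\infty.
\end{equation}
\end{thm}

In \cite{KL} this is proved when $u_0$ is convex, $g$ is Lipschitz, and $f^{-1}$ is Lipschitz away from $0$. We use none of these conditions. Our proof compares $u$ at one point with the traveling wave, and at a second point with a slightly wider, hence slower, wave. The difference of the two speeds drives down the oscillation of $u-W$. Two-point maximum principles are due to Kruzhkov \cite{Kr}; see also Andrews and Clutterbuck \cite{AC}. Waves of nearby speeds were used by Lou, Wang and Yuan \cite{LWY}, together with zero number arguments, to bound the slopes of smooth curvature flows.

\subsection{Organization of the paper}
Section \ref{sec:def} recalls the notion of solution, and Section \ref{sec:comp} contains the comparison principle. Theorems \ref{thm:wp} and \ref{thm:non} are proved in Section \ref{sec:ex}, Theorem \ref{thm:stat} in Section \ref{sec:stat}, and Theorem \ref{thm:conv} in Section \ref{sec:large}.

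\section{Definition of viscosity solutions}\label{sec:def}

For $0<T\le\infty$ we write
\[
Q_T=(-b,b)\times(0,T),\qquad \ol Q_T=[-b,b]\times[0,T),\qquad \cP[\phi]=\phi_t-f(g(\phi_x)\phi_{xx}),
\]
and we omit the subscript when $T=\infty$. Test functions $\phi$ are of class $C^2$. By a cutoff, they need only be defined near the point of contact.

\begin{defi}[{\cite[Definition 2.1]{KL}}]\label{def}
An upper semicontinuous $u:\ol Q_T\to\R$ is a \emph{subsolution} of \eqref{eq}--\eqref{bc} if, for every test function $\phi$, we have $\cP[\phi]\le0$ at each local maximum point of $u-\phi$ lying in $Q_T$. A lower semicontinuous $v:\ol Q_T\to\R$ is a \emph{supersolution} if, for every test function $\phi$,
\begin{enumerate}
\item[(i)] $\cP[\phi]\ge0$ at each local minimum point of $v-\phi$ lying in $Q_T$;
\item[(ii)] no point $(\pm b,t)$ with $t>0$ is a local minimum point of $v-\phi$ in $\ol Q_T$.
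\end{enumerate}
A \emph{solution} is a continuous function that is both a subsolution and a supersolution.
\end{defi}

We call $(\tilde W,\tilde c)$ a viscosity solution of \eqref{stat} if $\tilde W(x)+\tilde ct$ is a solution. This agrees with \cite[Definition 2.2]{KL}, because $\phi_t=\tilde c$ at any point of contact with $t>0$.

If $v$ is continuous and $v_x(x,t)\to\infty$ as $x\to b$, then (ii) holds at $(b,t)$, since $(v-\phi)(\cdot,t)$ is strictly increasing near $b$. The same applies at $-b$ if $v_x\to-\infty$ there. We also need the following standard observation.

\begin{lem}[Patching]\label{lem:patch}
Let $v$ be a continuous supersolution in $\ol Q_T$. Let $D\subset\ol Q_T$ be closed, with interior $D^\circ$ and boundary $\partial D$, all relative to $\ol Q_T$. Suppose that $\psi\in C(D)$ satisfies {\rm(i)} and {\rm(ii)} at the points of $D^\circ$, and that $\psi\ge v$ on $\partial D$. Then the function $\hat v$ equal to $\min\{v,\psi\}$ in $D$ and to $v$ elsewhere is a continuous supersolution. The analogous statement holds for subsolutions, with $\psi\le v$ on $\partial D$ and $\max\{v,\psi\}$.
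\end{lem}

\begin{proof}
The two definitions agree on $\partial D$, so $\hat v$ is continuous. Let $\hat v-\phi$ have a local minimum at $z$. If $\hat v(z)=v(z)$, then so does $v-\phi$, because $v\ge\hat v$. Otherwise $z\in D^\circ$ and $\hat v=\psi$ near $z$. In both cases (i) and (ii) are inherited. The proof for subsolutions is the same.
\end{proof}

\section{Comparison principle}\label{sec:comp}

The next lemma is our substitute for the Crandall--Ishii lemma. For related ways of reducing a comparison of two viscosity solutions to comparisons with classical or explicit functions, see \cite{AS,OS}.

\begin{lem}[Testing with a parabola]\label{lem:parabola}
Let $f_1,f_2\in C(\R)$. Let $u$ be an upper semicontinuous viscosity subsolution of $u_t=f_1(g(u_x)u_{xx})$ near $(\hat x,\hat t)\in\R^2$, and let $v$ be a lower semicontinuous viscosity supersolution of $v_t=f_2(g(v_x)v_{xx})$ near $(\hat y,\hat s)\in\R^2$. Suppose that
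\[
u(x,t)-v(y,s)-L|x-y|-H(t,s)
\]
has a local maximum at $(\hat x,\hat t,\hat y,\hat s)$, where $L>0$ and $H$ is of class $C^2$. Then, for every $k\in\R$,
\[
H_t(\hat t,\hat s)\le f_1(k)\qquad\text{or}\qquad -H_s(\hat t,\hat s)\ge f_2(k).
\]
\end{lem}

\begin{proof}
Put $\tau=H_t(\hat t,\hat s)$, $\sigma=-H_s(\hat t,\hat s)$ and
\begin{align*}
U(x,t)&=u(\hat x+x,\hat t+t)-u(\hat x,\hat t)-\tau t-Ct^2,\\
V(y,s)&=v(\hat y+y,\hat s+s)-v(\hat y,\hat s)-\sigma s+Cs^2.
\end{align*}
By maximality, the triangle inequality and Taylor's formula, we can fix $C$ large and $\rho>0$ small so that $U(x,t)-V(y,s)\le L|x-y|-t^2-s^2$ for $x,y,t,s\in[-\rho,\rho]$. Since $U$ and $V$ vanish at the origin, it follows that
\begin{equation}\label{UV}
U(x,t)\le L|x|-t^2,\qquad V(x,s)\ge-L|x|+s^2,\qquad U(x,t)\le V(x,s).
\end{equation}
Hence $w(x)=\max\{-L|x|,\ \max_{|t|\le\rho}U(x,t)\}$ satisfies
\[
U(x,t)\le w(x)\le V(x,s),\qquad |w(x)|\le L|x|.
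\]
For $0<r<\rho$, let $\phi_r(x)$ be the polynomial of degree at most two with
\[
\phi_r(\pm r)=w(\pm r),\qquad \phi_r''=\frac{k}{g(p_r)},\qquad\text{where }\ p_r=\frac{w(r)-w(-r)}{2r}\in[-L,L].
\]
Then $\phi_r'(x)=p_r+kx/g(p_r)$. By (G), as $r\to0$ we have
\[
\phi_r=O(r),\qquad g(\phi_r')\phi_r''=k+o(1)\qquad\text{uniformly in }[-r,r].
\]

Suppose that $\phi_r(0)\le0$. Then $U-\phi_r$ is nonnegative at the origin and nonpositive for $x=\pm r$. Its maximum over $[-r,r]\times[-\rho,\rho]$ is therefore nonnegative and is attained at some $(x_r,t_r)$ with $|x_r|<r$. By \eqref{UV}, $t_r^2\le Lr-\phi_r(x_r)=O(r)$. For small $r$ this is thus an interior maximum, and the subsolution property gives
\[
\tau+2Ct_r\le f_1(k+o(1)).
\]
If instead $\phi_r(0)\ge0$, the same reasoning applies to the minimum of $V-\phi_r$ and gives
\[
\sigma-2Cs_r\ge f_2(k+o(1))\qquad\text{with }s_r^2=O(r).
\]
One of the two cases occurs along a sequence $r\to0$, and we pass to the limit.
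\end{proof}

In the limits below, $z=z_0$ is allowed when $z_0\in Q_T$.

\begin{thm}[Comparison principle]\label{thm:comp}
Let $0<T<\infty$. Let $u$ be a bounded subsolution and $v$ a bounded supersolution in $\ol Q_T$, with $u(\cdot,0)\le v(\cdot,0)$. Then
\begin{equation}\label{comp}
\limsup_{Q_T\ni z\to z_0}u(z)\le v(z_0)\qquad\text{for all }z_0\in\ol Q_T.
\end{equation}
In particular, $u\le v$ in $\ol Q_T$ if $u$ is continuous.
\end{thm}

\begin{proof}
\emph{Step 1. Choice of constants.} Let $|u|,|v|\le M$ with $M>0$, and fix $\eta>0$. By semicontinuity and compactness, there is $\delta\in(0,T)$ such that
\begin{equation}\label{near0}
u(x,t)-v(y,s)\le\eta\qquad\text{whenever }|x-y|,\,t,\,s\le\delta.
\end{equation}
Put $K=2M/\delta^2$ and
\[
H(t,s)=K(t-s)^2+\frac{\eta}{T-t}+\frac{\eta}{T-s}.
\]
By (F), there is $\lambda_0\in(0,1)$ such that every $\lambda\in(\lambda_0,1)$ satisfies $(1-\lambda)M\le\eta$, $4(1-\lambda)b\le\delta$ and
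\begin{equation}\label{flambda}
f(k)-\frac{\eta}{T^2}<\lambda f(\lambda k)\qquad\text{whenever }|f(k)|\le2KT.
\end{equation}

\emph{Step 2. Comparison after dilation.} Let $\lambda\in(\lambda_0,1)$, $a\in(-b,b)$ and $\ell(y)=a+\lambda(y-a)$. We claim that
\begin{equation}\label{dilated}
u(\ell(y),t)\le\lambda v(y,s)+H(t,s)+2\eta\qquad\text{for }y\in[-b,b],\ t,s\in[0,T).
\end{equation}
The interval $J=\ell([-b,b])$ lies in $(-b,b)$, and $|\ell(y)-y|\le\delta/2$ in $[-b,b]$. Define $\tilde v$ in $J\times[0,T)$ by $\tilde v(\ell(y),s)=\lambda v(y,s)$. It is a supersolution of the problem in which $[-b,b]$ is replaced by $J$ and $f$ by $f_2(k)=\lambda f(\lambda k)$. Choose $L>0$ with $2M/L<\min\{\delta/2,\dist(J,\{\pm b\})\}$. If \eqref{dilated} fails, then
\[
u(x,t)-\tilde v(y,s)-L|x-y|-H(t,s),\qquad x\in[-b,b],\ y\in J,\ t,s\in[0,T),
\]
attains a maximum greater than $2\eta$ at some $(\hat x,\hat t,\hat y,\hat s)$. At this point $L|\hat x-\hat y|+K(\hat t-\hat s)^2\le2M$, so that
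\[
|\hat x|<b,\qquad |\hat x-\ell^{-1}(\hat y)|\le\delta,\qquad|\hat t-\hat s|\le\delta.
\]
If $\hat t$ or $\hat s$ were zero, \eqref{near0} would bound the maximum by $\eta+(1-\lambda)M\le2\eta$. Hence $\hat t,\hat s>0$. If $\hat y$ were an endpoint of $J$, then $y\mapsto|\hat x-y|$ would be affine in $J$ near $\hat y$, and $\tilde v$ would violate (ii). Thus Lemma \ref{lem:parabola} applies, with $f_1=f$. But for $k=f^{-1}(2K(\hat t-\hat s))$ we have, using \eqref{flambda},
\[
H_t(\hat t,\hat s)=f(k)+\frac{\eta}{(T-\hat t)^2}>f_1(k),\qquad -H_s(\hat t,\hat s)=f(k)-\frac{\eta}{(T-\hat s)^2}<f_2(k).
\]
This contradiction proves \eqref{dilated}.

\emph{Step 3. Conclusion.} Let $z_0=(x_0,t_0)$. If $|x_0|<b$, take $a=y=x_0$ and $t=s=t_0$ in \eqref{dilated}. Letting $\lambda\to1$ and then $\eta\to0$ gives $u(z_0)\le v(z_0)$, and \eqref{comp} follows by upper semicontinuity. If $|x_0|=b$ and $(x,t)\in Q_T$ is close to $z_0$, take $a=0$, $\lambda=x/x_0$ and $(y,s)=z_0$ to get
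\[
u(x,t)\le\frac{x}{x_0}\,v(z_0)+H(t,t_0)+2\eta.
\]
Now let $(x,t)\to z_0$ and then $\eta\to0$.
\end{proof}

The following local form will be used in Sections \ref{sec:stat} and \ref{sec:large}.

\begin{cor}[Maximum principle next to a wall]\label{cor:wall}
Let $u$ be a solution in $\ol Q$, and let $R=[\xi,b]\times[t_1,t_2]$ with $|\xi|<b$ and $0\le t_1<t_2$. Let $\psi\in C(R)$ be a $C^2$ solution of \eqref{eq} in the interior of $R$ such that $\psi_x(x,t)\to\infty$ as $x\to b$ for each $t$. Then the maximum and the minimum of $u-\psi$ over $R$ are attained on
\[
\Gamma=\{(x,t)\in R:\ x=\xi\ \text{ or }\ t=t_1\}.
\]
The same holds for $R=[-b,\xi]\times[t_1,t_2]$ if $\psi_x\to-\infty$ as $x\to-b$.
\end{cor}

\begin{proof}
After a shift in time, $t_1=0$; put $T=t_2$. Patch $u$ with $\psi+\max_\Gamma(u-\psi)$ in $D=R\cap\ol Q_T$. By Lemma \ref{lem:patch} this gives a supersolution $\hat u$, and $\hat u(\cdot,0)=u(\cdot,0)$. Theorem \ref{thm:comp} yields $u\le\hat u\le\psi+\max_\Gamma(u-\psi)$ in $D$, and the bound extends to $R$ by continuity. For the minimum, patch $u$ with $\psi+\min_\Gamma(u-\psi)$ as subsolutions.
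\end{proof}

\section{Existence of solutions}\label{sec:ex}

\subsection{Existence under the integral condition}\label{sec:ex1}
Assume \eqref{moment} and recall \eqref{wave}. The function $G$ is an increasing $C^1$ diffeomorphism of $\R$ onto $(-\kappa b,\kappa b)$, and $G(W'(x))=\kappa x$. Therefore $W\in C^2((-b,b))$ and
\begin{equation}\label{Wprop}
g(W')W''=\kappa,\qquad \lim_{x\to\pm b}W'(x)=\pm\infty,\qquad \int_{-b}^b|W'|\,dx=\frac1\kappa\int_\R|p|\,g(p)\,dp<\infty.
\end{equation}
In particular $W\in C([-b,b])$, and $W(x)+ct$ is a solution of \eqref{eq}--\eqref{bc}.

As in \cite{KL}, we use barriers that are affine in time. We build their profile by interpolating in the variable $G(u_x)$.

\begin{lem}[Barriers]\label{lem:barrier}
For every $\vep>0$ there are a continuous subsolution $v_-$ and a continuous supersolution $v_+$ in $\ol Q$ such that
\[
u_0-\vep\le v_-(\cdot,0)\le u_0\le v_+(\cdot,0)\le u_0+\vep.
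\]
\end{lem}

\begin{proof}
Take a polynomial $P$ with $|P-u_0|\le\vep/4$ in $[-b,b]$. By \eqref{Wprop}, there is $\chi\in C_c^\infty((-b,b))$ with $0\le\chi\le1$ and $\int_{\{\chi<1\}}|W'-P'|\,dx\le\vep/4$. Define $\psi$ by
\[
\psi(0)=P(0),\qquad G(\psi')=q:=\chi\,G(P')+(1-\chi)\,\kappa x.
\]
Then $\psi'$ lies between $P'$ and $W'$, equals $P'$ where $\chi=1$, and equals $W'$ near $\pm b$. Hence $\psi\in C([-b,b])\cap C^2((-b,b))$, $|\psi-u_0|\le\vep/2$, and $\psi'\to\pm\infty$ as $x\to\pm b$. Moreover $g(\psi')\psi''=q'$ is bounded. So $v_\pm=\psi\pm(\vep/2+Ct)$ have the required properties when $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Uniqueness follows from Theorem \ref{thm:comp}. Let $\cS$ be the set of continuous supersolutions $v$ in $\ol Q$ with $v(\cdot,0)\ge u_0$. It contains $v_+$, and by Lemma \ref{lem:patch} it is closed under finite minima. The function $w=\inf_{v\in\cS}v$ is upper semicontinuous. Let $u$ be its lower semicontinuous envelope in $\ol Q$. By Theorem \ref{thm:comp}, $v_-\le u\le w\le v_+$ for every $\vep$. Thus $u$ and $w$ are bounded on bounded time intervals, and both equal $u_0$ at $t=0$. In the next two steps we make an extremum at $z_0$ strict by adding $\pm|z-z_0|^4$ to the test function.

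\emph{Step 1. $w$ is a subsolution.} Otherwise there is $\phi$ such that $w-\phi$ has a strict local maximum, equal to $0$, at a point $z_0\in Q$ where $\cP[\phi]>0$. Take a small closed disk $D\subset Q$ centered at $z_0$ and $\delta>0$ such that $\cP[\phi]>0$ in $D$ and $w<\phi-\delta$ on $\partial D$. By compactness of $\partial D$, a finite minimum $v\in\cS$ satisfies $v<\phi-\delta$ on $\partial D$. Patching $v$ with $\phi-\delta$ in $D$ gives a member of $\cS$ that is smaller than $w$ at $z_0$, which is impossible.

\emph{Step 2. $u$ is a supersolution.} Let $u-\phi$ have a strict local minimum at $z_0=(x_0,t_0)$, where $|x_0|\le b$ and $t_0>0$. Choose $v_n\in\cS$ and $\zeta_n\to z_0$ with $v_n(\zeta_n)\to u(z_0)$. Let $z_n$ minimize $v_n-\phi$ over a fixed small compact neighborhood of $z_0$ in $\ol Q$. Since
\[
(u-\phi)(z_n)\le(v_n-\phi)(z_n)\le(v_n-\phi)(\zeta_n)\to(u-\phi)(z_0),
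\]
we have $z_n\to z_0$. For large $n$, (ii) gives $z_n\in Q$, and (i) gives $\cP[\phi](z_n)\ge0$. Hence $\cP[\phi](z_0)\ge0$, which proves (i) for $u$. For (ii) we perturb the test function, as in \cite[Proposition 4.1]{KL}. If $|x_0|=b$ and $d=b-|x|$, then $\phi_N=\phi-d+Nd^2$ also tests $u$ from below at $z_0$, for every $N$. So $\cP[\phi_N](z_0)\ge0$, whereas $\cP[\phi_N](z_0)\to-\infty$ as $N\to\infty$.

\emph{Step 3. Continuity.} By Theorem \ref{thm:comp} and the definition of $u$,
\[
\limsup_{Q\ni z\to z_0}w(z)\le u(z_0)\le\liminf_{Q\ni z\to z_0}w(z)\qquad\text{for all }z_0\in\ol Q.
\]
So $u=w$ in $Q$, and $u(z_0)=\lim_{Q\ni z\to z_0}u(z)$ at every $z_0\in\ol Q$. As $Q$ is dense in $\ol Q$, the function $u$ is continuous in $\ol Q$. By Steps 1 and 2 it is a solution.
\end{proof}

\subsection{Nonexistence when the integral diverges}

\begin{proof}[Proof of Theorem \ref{thm:non}]
After a reflection in $x$, we may assume $\int_0^\infty pg(p)\,dp=\infty$. Suppose that $u$ is a solution, and take $M>0$ with $|u|\le M$ in $[-b,b]\times[0,2]$. Put $k=f^{-1}(6M)>0$ and $p_0=3M/b$. Choose $p_1>p_0$ with $\int_{p_0}^{p_1}pg(p)\,dp=3Mk$. Then $a=b-k^{-1}\int_{p_0}^{p_1}g(p)\,dp$ lies in $[0,b)$. Define $\phi\in C^2([a,b])$ by
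\[
\phi(b)=0,\qquad\int_{p_0}^{\phi'(x)}g(p)\,dp=k(x-a).
\]
Then $\phi$ is increasing, $g(\phi')\phi''=k$, and the substitution $p=\phi'(x)$ gives $\phi(a)=-3M$. In $[a,b]\times[0,2]$, the function $u-\phi+3M(t-1)^2$ is at most $M$ at $(b,1)$, and at least $2M$ where $x=a$ or $t\in\{0,2\}$. In view of (ii), its minimum is attained at an interior point $(x,t)$. There (i) gives $6M(1-t)\ge f(k)=6M$, which contradicts $t>0$.
\end{proof}

\section{Stationary problem}\label{sec:stat}

From now on we assume \eqref{moment}. For $\mu>1$ we widen $W$, keeping one of its ends on a wall:
\[
W_\mu^\pm(x)=\mu\,W\Big(\pm b+\frac{x\mp b}{\mu}\Big)\quad\text{for }x\in[-b,b],\qquad c_\mu=f(\kappa/\mu)<c.
\]
By \eqref{Wprop}, $W_\mu^\pm(x)+c_\mu t$ is a classical solution of \eqref{eq} whose slope tends to $\pm\infty$ as $x\to\pm b$. It can therefore serve as $\psi$ in Corollary \ref{cor:wall} at that wall. Since $W$ is uniformly continuous, $W_\mu^\pm\to W$ uniformly as $\mu\to1$.

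\begin{proof}[Proof of Theorem \ref{thm:stat}]
The first assertion follows from \eqref{Wprop} and $\kappa>0$. If \eqref{power} holds, then $\kappa(b-x)=\int_{W'(x)}^\infty g(p)\,dp\le CW'(x)^{1-\alpha}$ near $b$, and similarly near $-b$. Thus $|W'(x)|\le C(b-|x|)^{-1/(\alpha-1)}$, and integration gives the H\"older continuity.

Let $(\tilde W,\tilde c)$ be another solution. By Theorem \ref{thm:comp}, $\tilde W-W+(\tilde c-c)t$ is bounded in $\ol Q$, so $\tilde c=c$. Fix $\xi\in(-b,b)$. The function $\tilde W-W_\mu^++(c-c_\mu)t$ is strictly increasing in $t$. By Corollary \ref{cor:wall}, its maximum over $[\xi,b]\times[0,1]$ is therefore attained at $(\xi,1)$. Letting $\mu\to1$, we get $(\tilde W-W)(x)\le(\tilde W-W)(\xi)$ for $x\ge\xi$. Using $W_\mu^-$ we get the same for $x\le\xi$. Since $\xi$ is arbitrary, $\tilde W-W$ is constant.
\end{proof}

\section{Large time behavior}\label{sec:large}

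Let $u$ be the solution of \eqref{eq}--\eqref{ic}, and let $\osc$ denote the oscillation over $[-b,b]$. We put
\[
h(x,t)=u(x,t)-W(x)-ct,\qquad \omega(\mu)=\max\{\osc(W-W_\mu^+),\ \osc(W-W_\mu^-)\},
\]
so that $\omega(\mu)\to0$ as $\mu\to1$.

\begin{prop}[Decay of oscillation]\label{prop:osc}
Let $\mu>1$ and $T>0$ satisfy $(c-c_\mu)T\ge\osc h(\cdot,0)$. Then $\osc h(\cdot,T)\le\omega(\mu)$.
\end{prop}

\begin{proof}
Put $e=W-W_\mu^+$, $\beta=c-c_\mu$ and
\[
A(x,t)=u(x,t)-W_\mu^+(x)-c_\mu t=h(x,t)+e(x)+\beta t.
\]
Consider
\[
Z(x,y,t)=A(x,t)-h(y,t)\qquad\text{for }-b\le y\le x\le b,\quad0\le t\le T.
\]
We claim that $Z$ has a maximum point with $t=0$ or $x=y$.

Suppose not, and take a maximum point $(x_0,y_0,t_0)$ with $t_0$ as small as possible. Then $t_0>0$ and $y_0<x_0$. Write $A_0=A(x_0,t_0)$ and $h_0=h(y_0,t_0)$. By maximality,
\[
A(\xi,t_0)\le A_0\quad\text{and}\quad h(\xi,t_0)\ge h_0\qquad\text{for all }\xi\in[y_0,x_0].
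\]
The two subsets of $[y_0,x_0]$ on which these inequalities are equalities are closed and nonempty. They are disjoint, because $Z$ has no maximum point with $x=y$. Since an interval is connected, both inequalities are strict at some $\xi\in(y_0,x_0)$. By continuity there is $t_1\in(0,t_0)$ such that
\[
A(\xi,t)<A_0\quad\text{and}\quad h(\xi,t)>h_0\qquad\text{for all }t\in[t_1,t_0].
\]
Apply Corollary \ref{cor:wall} to $A$ in $[\xi,b]\times[t_1,t_0]$ and to $h$ in $[-b,\xi]\times[t_1,t_0]$. We obtain $x_1\ge\xi$ with $A(x_1,t_1)\ge A_0$, and $y_1\le\xi$ with $h(y_1,t_1)\le h_0$. Then $(x_1,y_1,t_1)$ is an earlier maximum point of $Z$. This contradiction proves the claim.

For $x=y$ we have $Z=e(x)+\beta t$, and for $t=0$ we have $Z\le e(x)+\osc h(\cdot,0)$. Both are at most $\max e+\beta T$, so by the claim this bounds $Z$ everywhere. At $t=T$ the bound reads
\[
h(x,T)-h(y,T)\le\max e-e(x)\le\omega(\mu)\qquad\text{for }y\le x.
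\]
The mirror argument, with $W_\mu^-$, gives $h(x,T)-h(y,T)\le\omega(\mu)$ for $x\le y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By comparison with the solutions $W(x)+ct+a$, $a\in\R$, the compact intervals $[\min h(\cdot,t),\,\max h(\cdot,t)]$ shrink as $t$ increases. Let $m$ belong to all of them. Then $\max|h(\cdot,t)-m|\le\osc h(\cdot,t)$. By Proposition \ref{prop:osc}, $\limsup_{t\to\infty}\osc h(\cdot,t)\le\omega(\mu)$ for every $\mu>1$. Letting $\mu\to1$ gives \eqref{conv}.
\end{proof}

\begin{rmk}
The proof also gives a rate. Suppose, as in \cite{KL}, that \eqref{power} holds with $\alpha>2$ and that $f^{-1}$ is Lipschitz near $c$. Put $\theta=(\alpha-2)/(\alpha-1)$. For $\mu$ near $1$ we have $\mu-1\le C(c-c_\mu)$, and $\omega(\mu)\le C(\mu-1)^\theta$ by Theorem \ref{thm:stat}. Taking $\mu=1+C'/t$ with $C'$ large in Proposition \ref{prop:osc} shows that the quantity in \eqref{conv} is $O(t^{-\theta})$. We do not claim that this rate is optimal.
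\end{rmk}

\begin{thebibliography}{99}

\bibitem{AW} S.~J. Altschuler and L.-F. Wu, \emph{Convergence to translating solutions for a class of quasilinear parabolic boundary problems}, Math. Ann. \textbf{295} (1993), 761--765.

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable}, J. Differential Equations \textbf{246} (2009), 4268--4283; arXiv:1306.1278.

\bibitem{AS} S.~N. Armstrong and C.~K. Smart, \emph{An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions}, Calc. Var. Partial Differential Equations \textbf{37} (2010), 381--384; arXiv:0906.3325.

\bibitem{BD} M. Bertsch and R. Dal Passo, \emph{Hyperbolic phenomena in a strongly degenerate parabolic equation}, Arch. Rational Mech. Anal. \textbf{117} (1992), 349--387.

\bibitem{CIL} M.~G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

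\bibitem{Hu} G. Huisken, \emph{Non-parametric mean curvature evolution with boundary conditions}, J. Differential Equations \textbf{77} (1989), 369--378.

\bibitem{Is} H. Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. \textbf{55} (1987), 369--384.

\bibitem{Ka} T. Kagaya, \emph{Singular Dirichlet boundary problems for a class of fully nonlinear parabolic equations in one dimension}, arXiv:2506.07415.

\bibitem{KL} T. Kagaya and Q. Liu, \emph{Singular Neumann boundary problems for a class of fully nonlinear parabolic equations in one dimension}, arXiv:2010.02532.

\bibitem{Kr} S.~N. Kruzhkov, \emph{Nonlinear parabolic equations with two independent variables}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 329--346.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I. The model problem}, Math. Ann. \textbf{283} (1989), 583--630.

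\bibitem{LWY} B. Lou, X. Wang and L. Yuan, \emph{Convergence to the grim reaper for a curvature flow with unbounded boundary slopes}, arXiv:1907.11535.

\bibitem{OS} M. Ohnuma and S. Sakaguchi, \emph{A simple proof of a strong comparison principle for semicontinuous viscosity solutions of the prescribed mean curvature equation}, arXiv:1806.03587.

\bibitem{So} H.~M. Soner, \emph{Optimal control with state-space constraint. I}, SIAM J. Control Optim. \textbf{24} (1986), 552--561.

\end{thebibliography}

\end{document}
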